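\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Ps}{\mathbf{P}}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\vol}{vol}
\numberwithin{equation}{section}

\title[Nodal complete intersections in arbitrary varieties]{Nodal complete intersections with defect in arbitrary varieties}
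\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the defect of an odd-dimensional nodal hypersurface section of degree $d$ of a projective variety, unless it is induced from that variety, is supported on the base locus of the forms of degree less than $d/2$ through the nodes. We deduce a sharp lower bound for the number of nodes of a complete intersection with defect in any smooth projective variety. No nondegeneracy hypothesis is needed, provided the degrees exceed an explicit constant depending only on the dimension and the codimension. For hypersurface sections of smooth fourfolds we obtain the bound $(d-1)^2$ for every $d$.
\end{abstract}

\maketitle

\section{Introduction}
Fix an integer $m\geq 2$. Let $X$ be a complex projective variety of dimension $2m-1$ whose only singularities are nodes. Its defect is $h^{2m}(X)-h^{2m-2}(X)$. A nodal threefold has defect precisely when it is not factorial. The usual examples with defect are complete intersections containing a prescribed subvariety of dimension $m$. One would like to know how many nodes are needed for defect, whether such a subvariety is responsible, and how to find it.

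Cheltsov \cite{Chel} proved that a hypersurface of degree $d$ in $\Ps^4$ needs $(d-1)^2$ nodes, improving on work of Ciliberto and Di Gennaro \cite{CDG}. Kosta \cite{Kosta} gave a bound for complete intersections in $\Ps^5$. Cynk and Rams \cite{CR} conjectured that a suitably nondegenerate complete intersection threefold of multidegree $d_1\leq\dots\leq d_c$ needs $\sum_{i\leq j}(d_i-1)(d_j-1)$ nodes, apart from intersections of at most four quadrics. They proved this when the defect comes from a smooth complete intersection surface. Kloosterman \cite{KloCI} proved the same bound for threefolds without induced defect when $c=2$ or $d_c>d_1+\dots+d_{c-1}$.

For hypersurfaces in $\Ps^{2m}$, Kloosterman \cite{KloNod} derived the bound $(d-1)^m$ from the Eisenbud--Green--Harris conjecture. A proof of that conjecture has been announced in \cite{EGH}; we do not use it. All these results concern complete intersections in projective space. Here we allow any ambient variety, and the lower bounds do not depend on it.

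Let $Y\subset\Ps^N$ be a projective variety of dimension $2m$ and let $X\in|\cO_Y(d)|$ be nodal. Following \cite{KloCI}, we say that $X$ has \emph{induced defect} if a general hyperplane section of $Y$ has defect. This never happens if $Y$ has at most isolated singularities. Our first result locates the defect.

\begin{theorem}\label{thmA}
Suppose that $X$ has no induced defect. Let $e<d/2$ and let $B\subset X$ be the base locus of the forms of degree $e$ vanishing at the nodes. Then the defect of $X$ is supported on $B$.
\end{theorem}

See Definition~\ref{defSupp} for the meaning of the conclusion, and Theorem~\ref{thmSupp} for a version with multiplicities. The statement is false for $e=d/2$. It implies that the defect comes from algebraic cycles if there are fewer than $(d/2)^{m+2}$ nodes. It also yields the Hodge conjecture for the resolution of a nodal hypersurface in $\Ps^6$ with fewer than $d^6/64$ nodes (Corollary~\ref{corAlg}).

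To state the bound on the number of nodes, put
\[ \nu(d_1,\dots,d_c)=\sum_{1\leq i_1\leq\dots\leq i_m\leq c}(d_{i_1}-1)\cdots(d_{i_m}-1)\]
and
\[ C(m,c)=2^{m+3}\,(m+c-1)\,m!\binom{m+c-1}{m}.\]

\begin{theorem}\label{thmB}
Let $P\subset\Ps^N$ be any smooth projective variety of dimension $2m-1+c$. Let $X=V(f_1,\dots,f_c)\subset P$ be a nodal complete intersection of multidegree $d_1\leq\dots\leq d_c$ with defect.
\begin{enumerate}
\item If $d_c\geq C(m,c)$ and $X\subset V(f_1,\dots,f_{c-1})$ has no induced defect, then $X$ has at least $\nu(d_1,\dots,d_c)$ nodes.
\item If $d_1\geq C(m,c)$ then, without further hypotheses, the number of nodes of $X$ is at least
\[ \min_{1\leq j\leq c}\ \nu(d_1,\dots,d_j)\,d_{j+1}\cdots d_c.\]
\end{enumerate}
Both bounds are attained when $P$ is a projective space.
\end{theorem}

Thus for large degrees the minimum in (2) is exactly the least number of nodes of a complete intersection with defect. For $m=2$ and $P=\Ps^{3+c}$, part (1) gives the conjecture of Cynk and Rams when $d_c\geq 32c(c+1)^2$. Theorem~\ref{thmStructure} is more precise: with fewer than roughly $s\cdot\nu(d_1,\dots,d_c)$ nodes, the defect is spanned by subvarieties of total degree less than $s$.

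We have not tried to optimize $C(m,c)$. Below this constant we obtain a sharp bound in only one case, which extends Cheltsov's theorem to every smooth fourfold.

\begin{theorem}\label{thmC}
Let $Y\subset\Ps^N$ be a smooth fourfold, let $d\geq2$ and let $X\in|\cO_Y(d)|$ be a nodal threefold with defect. Then $X$ has at least $(d-1)^2$ nodes. If $Y$ is not a linear space then $X$ has at least $d(d-1)$ nodes.
\end{theorem}

Let us describe the proofs. The papers \cite{Chel,KloNod,KloCI,Kosta} translate defect into the failure of the nodes to impose independent conditions on an adjoint linear system. We follow this route only for Theorem~\ref{thmC}. For Theorem~\ref{thmA} we blow up the nodes and take a class $\gamma$ orthogonal to the ambient classes and to the classes supported on $B$. We then determine the sign of $\gamma^2$ against the normal bundle in two ways. The Hodge--Riemann relations on the ambient variety give one sign, and those on the components of a divisor representing the normal bundle give the other.

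Combining a big class with the Hodge--Riemann relations to produce a support is an idea of Voisin \cite{Voi}. It was developed by Fu \cite{Fu}, assuming the Lefschetz standard conjecture. No conjecture is needed here. For the relation between nodes and the Hodge conjecture see Thomas \cite{Tho}, and for an asymptotic algebraicity theorem on smooth hypersurfaces see Otwinowska \cite{Otw}.

If there are few nodes then $B$ has dimension at most $m$ and small degree. To deduce Theorem~\ref{thmB} we count the nodes along a possibly singular $m$-dimensional subvariety of $X$, using its Gauss map and the Cayley trick.

Section~\ref{secPre} collects the general results that we need. Section~\ref{secNod} describes the defect of a nodal variety, and Section~\ref{secInd} treats induced defect. Theorem~\ref{thmA} is proved in Section~\ref{secSupp}. In Section~\ref{secCay} we count nodes along a subvariety. Theorems~\ref{thmB} and~\ref{thmC} are proved in Sections~\ref{secCI} and~\ref{secThree}.

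\section{Hodge--Riemann relations, volumes and Hilbert functions}\label{secPre}
Varieties are irreducible and defined over the complex numbers. Homology and cohomology have rational coefficients. We use the Hodge--Riemann relations in the following form.

\begin{proposition}\label{prpHR}
Let $g:W\to T$ be a morphism of projective varieties, with $W$ smooth of dimension $2k$. Let $\omega$ be an ample class on $T$ and let $\beta\in H^{2k}(T)$. Suppose that $g^*\beta$ has type $(k,k)$ and that $g^*(\omega\beta)=0$. Then
\[(-1)^k\int_W g^*\beta^2\geq 0.\]
\end{proposition}
\begin{proof}
Replace $T$ by $g(W)$. If $\dim T<2k$ then the integral vanishes. Otherwise the Stein factorization reduces us to the case where $g$ is birational.

The complex $\Q_T[2k]$ has no perverse cohomology in positive degrees, so $g^*\beta$ lies in the step $H^{2k}_{\leq0}(W)$ of the perverse filtration. There is no nonzero morphism from $\Q_T[2k]$ to a perverse sheaf with smaller support. Hence the class of $g^*\beta$ in the graded piece $H^{2k}_0(W)$ lies in the summand $I\!H^{2k}(T)$. It has type $(k,k)$ and is killed by $\omega$. By \cite[Theorem 2.2.3]{dCM}, the form induced by the intersection pairing of $W$ polarizes the primitive part of $I\!H^{2k}(T)$, with the same signs as for a smooth variety.
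\end{proof}

Let $L$ be a line bundle on a projective variety of dimension $M$. Its volume is $\vol(L)=\limsup M!\,h^0(kL)/k^M$, and $L$ is big if the volume is positive. A big line bundle is numerically the sum of an ample and an effective $\Q$-divisor. For nef $L_1$ and $L_2$ one has Siu's inequality \cite[Theorem 2.2.15 and Example 2.2.33]{Laz}:
\begin{equation}\label{eqSiu}
\vol(L_1-L_2)\geq L_1^M-M\,L_1^{M-1}L_2.
\end{equation}

\begin{lemma}\label{lemBig}
Let $T$ be a smooth projective variety of dimension $M\geq1$, let $\cG$ be a globally generated vector bundle of rank $M$ and let $L$ be a line bundle. If $\cG\otimes L$ has a nowhere vanishing section then $L$ is not big.
\end{lemma}
\begin{proof}
The section gives an exact sequence $0\to L^{-1}\to\cG\to\cQ\to0$, with $\cQ$ globally generated of rank $M-1$. Let $H$ be ample. The Chern classes of a globally generated bundle have nonnegative $H$-degree on every subvariety. Let $j$ be the least integer with $c_j(\cQ)H^{M-j}=0$, so that $1\leq j\leq M$. If $L\equiv\epsilon H+F$ with $\epsilon>0$ and $F$ effective, then
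\[0\leq c_j(\cG)H^{M-j}=-L\,c_{j-1}(\cQ)H^{M-j}\leq-\epsilon\, c_{j-1}(\cQ)H^{M-j+1}<0,\]
which is absurd.
\end{proof}

The next result is needed only in Section~\ref{secThree}. Part (1) is a case of Macaulay's theorem. Part (2) combines Gotzmann's persistence theorem with \cite[Lemma 1.4 and Proposition 1.6]{BGM}; see also \cite[Section 2]{Mig}.

\begin{theorem}\label{thmBGM}
Let $\Gamma\subset\Ps^N$ be a finite set with ideal $I$, and let $b_0,b_1,\dots$ be the first differences of its Hilbert function.
\begin{enumerate}
\item If $b_k\leq k$ then $b_{k+1}\leq b_k$.
\item If $1\leq b_k=b_{k+1}\leq k$ then the ideal generated by $I_{\leq k}$ is saturated and $k$-regular, and it defines a scheme of dimension one and degree $b_k$.
\end{enumerate}
\end{theorem}

\section{Nodal varieties}\label{secNod}
\begin{notation}
Let $X\subset\Ps^N$ be a nodal projective variety of dimension $2m-1$, with $m\geq 2$. We write $\Sigma$ for the set of nodes and $\mu=\mu(X)$ for their number. The hyperplane class and its pullbacks are denoted by $A$.

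Let $\tilde X$ be the blow-up of $X$ along $\Sigma$ and let $E=\sum_{p\in \Sigma} E_p$ be the exceptional divisor. Each $E_p$ is a smooth quadric of dimension $2m-2$ with hyperplane class $-E_p|_{E_p}$. Its cohomology is spanned by the powers of this class together with the primitive part $V_p\subset H^{2m-2}(E_p)$. The space $V_p$ is one-dimensional and of type $(m-1,m-1)$. Restriction followed by projection gives a morphism of Hodge structures
\[\rho:H^{2m-2}(\tilde X)\to\bigoplus_{p\in\Sigma}V_p.\]
We denote its image by $D(X)$.
\end{notation}

\begin{lemma}\label{lemDef}
The following hold.
\begin{enumerate}
\item The dimension of $D(X)$ is the defect of $X$.
\item Let $K_p$ be the link of $X$ at $p$. Then $V_p\cong H^{2m-2}(K_p)$, and $D(X)$ is the image of $H^{2m-2}(X\setminus\Sigma)\to\bigoplus_p H^{2m-2}(K_p)$.
\item If $L$ is a linear combination of $A$ and the $E_p$, then $L\cdot H^{2m-4}(\tilde X)$ is contained in $\ker\rho$.
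\end{enumerate}
\end{lemma}
\begin{proof}
The divisor $E$ has no odd cohomology. Hence for $k>0$ the sequence
\begin{equation}\label{eqMV}
0\to H^{2k}(X)\to H^{2k}(\tilde X)\to H^{2k}(E)
\end{equation}
is exact. Using the classes $E_p^k$, we see that the last map has rank $\mu$ for $k=m$ and rank $\mu+\dim D(X)$ for $k=m-1$. Now (1) follows from Poincar\'e duality on $\tilde X$.

The isomorphism in (2) comes from the Gysin sequence of the circle bundle $K_p\to E_p$. Moreover, $H^{2m-2}(\tilde X)\to H^{2m-2}(X\setminus\Sigma)$ is surjective because $H^{2m-3}(E)=0$. For (3), note that both factors restrict on $E_p$ to multiples of powers of the hyperplane class.
\end{proof}

\begin{definition}\label{defSupp}
Let $B\subset X$ be a closed subset with preimage $\tilde B\subset\tilde X$. Let $G_B$ be the image of
\[H_{2m}(\tilde B)\to H_{2m}(\tilde X)=H^{2m-2}(\tilde X).\]
We say that \emph{the defect of $X$ is supported on $B$} if $D(X)=\rho(G_B)$. The \emph{class} in $D(X)$ of an $m$-dimensional subvariety of $X$ is the image under $\rho$ of the class of its strict transform.
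\end{definition}

\begin{lemma}\label{lemSupp}
Suppose that the defect of $X$ is supported on $B$.
\begin{enumerate}
\item If $\dim B\leq m$ then $D(X)$ is spanned by the classes of the $m$-dimensional components of $B$.
\item If $\dim B\leq m+1$ then $D(X)$ is spanned by classes of subvarieties.
\end{enumerate}
\end{lemma}
\begin{proof}
By \cite[8.2.7 and 8.2.8]{Del}, the space $G_B$ is the sum of the images of the groups $H_{2m}(W)$, where $W$ runs through resolutions of the components of $\tilde B$. A component $E_p$ contributes only the class $E_p^{m-1}$, which lies in $\ker\rho$. This proves (1).

If $\dim W=m+1$ then $H^2(W)\to D(X)$ is, up to a Tate twist, a morphism from a polarizable Hodge structure to one consisting of Hodge classes. Its image is therefore the image of the Hodge classes in $H^2(W)$, and these are classes of divisors.
\end{proof}

For $m=2$ we may take $B=X$ in (2). Hence a nodal threefold has defect if and only if it is not factorial.

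\section{Induced defect}\label{secInd}
In this section and the next, $Y\subset\Ps^N$ is a projective variety of dimension $2m$ and $X\in|\cO_Y(d)|$ is nodal. Since $X$ is a Cartier divisor, $Y_{\sing}\cap X\subset\Sigma$. In particular $\dim Y_{\sing}\leq1$.

Suppose that $Y$ is singular at $p\in\Sigma$. Then it has embedding dimension $2m+1$ there, and a local equation $u$ of $X$ is part of a system of coordinates. By the Morse lemma with parameters, $Y$ is locally given by
\begin{equation}\label{eqLoc}
x_1^2+\dots+x_{2m}^2+\varphi(u)=0,\qquad \varphi\in(u^2).
\end{equation}
If $\varphi\neq0$ then the singularity is isolated. If $\varphi=0$ then $Y$ is locally the product of a node and a disc, and $X$ meets the singular curve transversally.

Every curve in $Y_{\sing}$ meets $X$. Hence at a general point of such a curve, $Y$ is a hypersurface singularity whose Hessian has rank $2m$. It follows that a general hyperplane section $Y_H$ of $Y$ is nodal, and that
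\begin{equation}\label{eqInd}
\mu(X)\geq d\,\mu(Y_H).
\end{equation}

\begin{definition}
We say that $X\subset Y$ has \emph{induced defect} if $Y_H$ has defect.
\end{definition}

Let $\tilde Y$ be the blow-up of $Y$ along $\Sigma$. The strict transform of $X$ is $\tilde X$. By \eqref{eqLoc} it is a Cartier divisor, so $\tilde Y$ is smooth along $\tilde X$. Its normal bundle has class
\begin{equation}\label{eqNormal}
\mathfrak n=dA-\sum_{p\in\Sigma} w_pE_p,
\end{equation}
where $w_p=2$ if $Y$ is smooth at $p$ and $w_p=1$ otherwise. Choose a projective resolution $\hat Y\to\tilde Y$ that is an isomorphism over the smooth locus, and let $i:\tilde X\to\hat Y$ be the inclusion.

\begin{lemma}\label{lemAmb}
If $X$ has no induced defect then $i^*H^{2m-2}(\hat Y)\subset\ker\rho$.
\end{lemma}
\begin{proof}
Let $\alpha\in H^{2m-2}(\hat Y)$ and $p\in\Sigma$. We must show that $\alpha$ vanishes on $K_p$. Let $U$ be a small conical neighbourhood of $p$ in $Y$, with $p$ and $Y_{\sing}$ removed. We may assume that $K_p\subset U\subset \hat Y$.

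If $Y$ is smooth at $p$ or has an isolated singularity there, then $U$ is $(2m-2)$-connected by Milnor's theorem on links of hypersurface singularities. So $\alpha|_U=0$.

Otherwise $\varphi=0$ in \eqref{eqLoc}. Choose the general hyperplane $H$ so that it meets the singular curve transversally at a point $p'$ close to $p$. The link of $Y_H$ at $p'$ maps to $U$ by a homotopy equivalence. Since $Y_H$ has no defect, Lemma~\ref{lemDef}(2) shows that $\alpha$ vanishes on this link. Again $\alpha|_U=0$.
\end{proof}

\section{The support of the defect}\label{secSupp}
Theorem~\ref{thmA} is the case $k=1$ of the following result.

\begin{theorem}\label{thmSupp}
Suppose that $X\subset Y$ has no induced defect. Let $e,k$ be integers with $k\geq 1$ and $e/k<d/2$. Let $B\subset X$ be a closed subset containing $\Sigma$ and the base locus of $H^0(X,I_\Sigma^k(e))$. Then the defect of $X$ is supported on $B$.
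\end{theorem}
\begin{proof}
We may assume that $B\neq X$. Let $\omega$ be an ample class on $\tilde Y$ obtained from $A$ by subtracting a small rational multiple of the exceptional divisor. By the hard Lefschetz theorem the form
\[Q(\alpha,\beta)=\int_{\tilde X}\omega\alpha\beta\]
on $H^{2m-2}(\tilde X)$ is nondegenerate. Consider the sub-Hodge structure
\[U=\ker\rho+G_B.\]
Suppose that $U\neq H^{2m-2}(\tilde X)$, and choose a nonzero class $\gamma\in U^\perp$.

The space $U^\perp$ is dual to $H^{2m-2}(\tilde X)/U$, which is a quotient of $D(X)$. Hence $\gamma$ has type $(m-1,m-1)$. By Lemma~\ref{lemDef}(3) it is orthogonal to $\omega H^{2m-4}(\tilde X)$, so it is primitive. The classical Hodge--Riemann relations give
\begin{equation}\label{eqPos}
(-1)^{m-1}\int_{\tilde X}\omega\gamma^2>0.
\end{equation}

We first work on the ambient variety. Let $\eta=i_*\gamma\in H^{2m}(\hat Y)$. This class has type $(m,m)$. It is pulled back from $\tilde Y$, because $\hat Y\to\tilde Y$ is an isomorphism near $\tilde X$. For every $\alpha\in H^{2m-2}(\hat Y)$, Lemma~\ref{lemAmb} gives
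\[\int_{\hat Y}\omega\eta\alpha=Q(\gamma,i^*\alpha)=0.\]
So $\omega\eta=0$, and Proposition~\ref{prpHR} yields $(-1)^m\int\eta^2\geq0$. By the self-intersection formula this means that
\begin{equation}\label{eqNeg}
(-1)^{m-1}\int_{\tilde X}\mathfrak n\,\gamma^2\leq0.
\end{equation}

Next we represent $\mathfrak n$ by a divisor. From \eqref{eqNormal} we get
\[\mathfrak n=\frac2k(eA-kE)+\Big(d-\frac{2e}{k}\Big)A+\sum_{p}(2-w_p)E_p,\]
and the coefficient $d-2e/k$ is positive. The base locus of $|eA-kE|$ lies in $\tilde B$. Let $\pi:X'\to\tilde X$ be a sequence of blow-ups with smooth centres over $\tilde B$ which resolves this linear system and turns $\tilde B$ into a simple normal crossing divisor. Up to effective $\Q$-divisors lying over $\tilde B$, the class $\pi^*(eA-kE)$ is base point free and the class $\pi^*A$ is ample. Hence we can write
\begin{equation}\label{eqDec}
\pi^*\mathfrak n=\epsilon\,\pi^*\omega+c_0F_0+c_1F_1+\dots+c_lF_l.
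\end{equation}
Here $\epsilon$ and the $c_j$ are positive rational numbers, the $F_j$ are smooth prime divisors, $F_0$ is very ample, and $\pi(F_j)\subset\tilde B$ for $j\geq1$.

Let $g_j:F_j\to\tilde X$ be the restriction of $\pi$. We claim that
\[g_{j*}H^{2m-4}(F_j)\subset U\qquad\text{for all }j\geq0.\]
For $j\geq1$ the left hand side lies in $G_B$. Since $\dim F_0=2m-2$, the Lefschetz hyperplane theorem shows that each class in $H^{2m-4}(F_0)$ is the restriction of some $\alpha\in H^{2m-4}(X')$. From \eqref{eqDec} and the projection formula we obtain
\[c_0\,g_{0*}(\alpha|_{F_0})=(\mathfrak n-\epsilon\omega)\,\pi_*\alpha-\sum_{j\geq1}c_j\,g_{j*}(\alpha|_{F_j}).\]
The first term on the right lies in $\ker\rho$ by Lemma~\ref{lemDef}(3). This proves the claim.

As $\gamma\in U^\perp$, the claim and Poincar\'e duality on $F_j$ give $g_j^*(\omega\gamma)=0$. By Proposition~\ref{prpHR} we have $(-1)^{m-1}\int_{F_j}g_j^*\gamma^2\geq0$ for every $j$. Together with \eqref{eqPos} and \eqref{eqDec} this gives $(-1)^{m-1}\int_{\tilde X}\mathfrak n\,\gamma^2>0$, contradicting \eqref{eqNeg}.
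\end{proof}

\begin{example}
Let $Y$ be smooth, let $d=2e$ and let $g_1,\dots,g_{2m}$ be general forms of degree $e$. Then $X=V(\sum_{i=1}^m g_ig_{m+i})\subset Y$ is nodal, with $\Sigma=V(g_1,\dots,g_{2m})$. The subvariety $V(g_1,\dots,g_m)$ has nonzero class in $D(X)$, but the forms of degree $d/2$ through $\Sigma$ have a finite base locus. So the inequality $e/k<d/2$ cannot be relaxed.
\end{example}

\begin{corollary}\label{corAlg}
Suppose that $X\subset Y$ has no induced defect.
\begin{enumerate}
\item If $\mu<(d/2)^j$ for some $j\geq1$, then the defect is supported on a subset of dimension less than $j$. In particular, if $X$ has defect then $\mu\geq(d/2)^m$.
\item Suppose that $\mu<(d/2)^{m+2}$, or that $m=3$ and $\mu<d^6\deg (Y)/64$. Then $D(X)$ is spanned by classes of subvarieties. If moreover $Y$ is a smooth complete intersection in $\Ps^N$, then the Hodge conjecture holds for $\tilde X$.
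\end{enumerate}
\end{corollary}
\begin{proof}
For (1), choose large integers $e,k$ with $e/k<d/2$ and $\binom{e+j}{j}>\mu\binom{k-1+j}{j}$. Let $W\subset X$ be a subvariety of dimension at least $j$. A general linear projection to $\Ps^j$ is defined on $\Sigma$ and dominant on $W$. Some nonzero form of degree $e$ on $\Ps^j$ vanishes to order $k$ at the image of $\Sigma$. Its pullback shows that $W$ is not in the base locus of $I_\Sigma^k(e)$. Now apply Theorem~\ref{thmSupp} and Lemma~\ref{lemSupp}(1).

In the first case of (2), the defect is supported in dimension $m+1$ by (1). In the second case, $h^0(\cO_X(e))$ grows like $d\deg(Y)e^5/5!$, while the colength of $I_\Sigma^k$ grows like $2\mu k^5/5!$. So $I_\Sigma^k(e)$ has a nonzero section for some $e/k<d/2$, and the defect is supported in dimension $4=m+1$. In both cases Lemma~\ref{lemSupp}(2) applies.

If $Y$ is a smooth complete intersection then $H^{2k}(X)=\Q A^k$ for $k\leq m-1$. By \eqref{eqMV} the groups $H^{2k}(\tilde X)$ are then algebraic for $k\leq m-1$. The hard Lefschetz theorem gives the remaining even degrees.
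\end{proof}

\section{Cayley trick}\label{secCay}
\begin{notation}\label{notCI}
Let $P\subset\Ps^N$ be a smooth projective variety of dimension $2m-1+c$. Let $1\leq d_1\leq\dots\leq d_c$, with $d:=d_c\geq2$. Let $f_i\in H^0(P,\cO(d_i))$ be sections whose zero scheme $X$ is nodal of dimension $2m-1$. Put $\nu=\nu(d_1,\dots,d_c)$, $M=m+c-1$ and
\[\psi(r)=r\left(1-\frac{M(r-1)}{d-1}\right).\]
\end{notation}

As in \cite[Section 4]{KloCI}, let $\cE=\bigoplus\cO_P(d_i)$ and let $\Ps(\cE)$ be the bundle of its rank one quotients, with fibre coordinates $y_1,\dots,y_c$ and tautological line bundle $\xi$. On $\Ps(\cE|_X)$ we have the section
\[\zeta=\sum y_i\,df_i\in H^0(\Omega^1_P\otimes\xi).\]
It has no zeros over smooth points of $X$. Near a node $p$ we can choose coordinates on $P$ and a frame of $\cE$ such that $f_i=z_i$ for $i<c$ and $f_c=x_1^2+\dots+x_{2m}^2$. Hence the zero scheme of $\zeta$ consists of one reduced point $p'$ over each node $p$.

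\begin{proposition}\label{prpCount}
Let $Z\subset X$ be a reduced closed subscheme of pure dimension $m$ and degree $r$. Then at least $\psi(r)\nu$ nodes of $X$ lie on the smooth locus of $Z$.
\end{proposition}
\begin{proof}
Fix a component $Z_0$ of $Z$, of degree $r_0$. Write $\Sigma\cap Z_0=\Sigma_1\sqcup\Sigma_2$, where $Z$ is smooth at the points of $\Sigma_1$ and singular at those of $\Sigma_2$. It suffices to show that
\begin{equation}\label{eqComp}
\#\Sigma_1\geq r_0\,\nu\left(1-\frac{M(r-1)}{d-1}\right).
\end{equation}

Let $Z'\to Z_0$ be a resolution on which the Gauss map becomes a morphism and on which the ideals $\mathfrak m_p$, for $p\in\Sigma_2$, become invertible. Let $V=H^0(\Ps^N,\cO(1))$. The Gauss map gives an exact sequence of vector bundles
\[0\to\cK\to V\otimes\cO_{Z'}\to\cP\to0,\]
where $\cP$ has rank $m+1$. The fibres of $\cK$ consist of the linear forms vanishing on the tangent spaces of $Z_0$ or on their limits. Put $G=\det\cP$. Then $\cK\otimes G$ is an exterior power of $\cK^*$, so it is globally generated.

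The bundle $\cK(-1)$ is a subbundle of the pullback of $\Omega^1_{\Ps^N}$. It contains the conormal bundle of $P$, since limits of tangent spaces of $Z_0$ are tangent to $P$. The quotient $\cN$ is a subbundle of rank $M$ of the pullback of $\Omega^1_P$, and it extends the conormal bundle of the smooth part of $Z_0$. By construction
\[\cG=\cN\otimes\cO(A+G)\]
is globally generated.

We claim that $(r-1)A-G$ has a nonzero section $\sigma$ lying in $\mathfrak m_p\cO_{Z'}$ for every $p\in\Sigma_2$. Let $W\subset V$ be a general subspace of dimension $m+2$. It defines a finite birational map from $Z$ onto a reduced hypersurface $V(\Phi)\subset\Ps^{m+1}$ of degree $r$. The map $W\otimes\cO_{Z'}\to\cP$ is surjective outside codimension two. Hence its maximal minors define a section $\tau$ of $W\otimes G$ that vanishes on no divisor. At a general point, $\tau$ is the equation of the tangent hyperplane of $V(\Phi)$. So the gradient of $\Phi$ equals $\sigma\tau$ for a nonzero regular section $\sigma$ of $(r-1)A-G$. The map $Z\to V(\Phi)$ is an isomorphism over smooth points, so the gradient vanishes at each $p\in\Sigma_2$. Since $\mathfrak m_p\cO_{Z'}$ is invertible and $\tau$ vanishes on no divisor, the claim follows.

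Now let $T_0=\Ps(\cE|_{Z_0})$, which has dimension $M$. Choose a resolution $T\to T_0$ such that $T\to Z_0$ factors through $Z'$, and such that the ideal of each point $p'\in T_0$ becomes an invertible ideal $\cO(-F_p)$. The $f_i$ vanish on $Z_0$, so $\zeta$ pulls back to a section of $\cN\otimes\xi$. Its zero scheme is $\sum F_p$. It therefore gives a nowhere vanishing section of $\cG\otimes L$, where
\[L=\xi-A-G-\sum_{p\in\Sigma_1\cup\Sigma_2}F_p.\]
By Lemma~\ref{lemBig} the line bundle $L$ is not big. We have
\[L=\Big(\xi-rA-\sum_{p\in\Sigma_1}F_p\Big)+\Big((r-1)A-G-\sum_{p\in\Sigma_2}F_p\Big),\]
and the second summand is effective by the claim. So the first summand is not big.

For $p\in\Sigma_1$ the point $p'$ is a smooth point of $T_0$. Vanishing to order $k$ there imposes at most $\binom{k-1+M}{M}$ conditions on the sections of $k(\xi-rA)$. It follows that
\[\#\Sigma_1\geq\vol_{T_0}(\xi-rA).\]
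Let $s_j$ be the complete symmetric polynomial of degree $j$ in $d_1-1,\dots,d_c-1$. Then $\nu=s_m\geq(d-1)s_{m-1}$. The class $\xi-A$ is nef on $T_0$, and
\[(\xi-A)^M=r_0s_m,\qquad(\xi-A)^{M-1}A=r_0s_{m-1}.\]
Applying \eqref{eqSiu} to $\xi-A$ and $(r-1)A$ gives \eqref{eqComp}.
\end{proof}

\section{Complete intersections of odd dimension}\label{secCI}
We keep Notation~\ref{notCI} and put $Y=V(f_1,\dots,f_{c-1})\subset P$. This is a connected complete intersection of dimension $2m$ whose singular locus has dimension at most one. Hence it is a normal variety, and Sections~\ref{secInd} and~\ref{secSupp} apply to $X\subset Y$.

\begin{theorem}\label{thmStructure}
Let $s$ be a positive integer with $d_c\geq s\,C(m,c)$. Suppose that $X\subset Y$ has no induced defect and that $\mu<\psi(s)\nu$. Then $D(X)$ is spanned by the classes of $m$-dimensional subvarieties of $X$ whose degrees add up to at most $s-1$. In particular, the defect of $X$ is at most $s-1$.
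\end{theorem}
\begin{proof}
Put $b=\binom{m+c-1}{m}$ and $k=2^{m+1}m!\,bs$. Then $\mu<s\nu\leq sbd^m$, and the hypothesis on the degree says that $d\geq4Mk$. Let $e=\lceil d/2\rceil-1$ and let $B\subset X$ be the base locus of the forms of degree $e$ vanishing on $\Sigma$. Every such form vanishes on $B$. So every reduced subscheme $Z\subset B$ imposes at most $\mu$ conditions on forms of degree $e$.

Suppose that such a $Z$ has pure dimension $m$ and degree at least $k$. Projecting $Z$ birationally onto a hypersurface in $\Ps^{m+1}$, we see that the number of conditions is at least
\[\sum_{i=0}^{k-1}\binom{e-i+m}{m}>\frac{k}{m!}\Big(\frac d2-k\Big)^m\geq\frac{k\,d^m}{2^{m+1}m!}=sbd^m.\]
Here we used $(1-2k/d)^m\geq1-2mk/d\geq1/2$. This is a contradiction.

A variety of dimension greater than $m$ contains $m$-dimensional subvarieties of arbitrarily large degree. Hence $\dim B\leq m$, and the union of the $m$-dimensional components of $B$ has degree $r<k$. These components span $D(X)$, by Theorem~\ref{thmSupp} and Lemma~\ref{lemSupp}. Proposition~\ref{prpCount} gives
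\[\psi(r)\nu\leq\mu<\psi(s)\nu.\]
Since $d\geq4Mk$, the function $\psi$ is increasing on $[0,k]$. Therefore $r<s$.
\end{proof}

For instance, suppose that $d_c\geq2C(m,c)$ and that $X$ has defect but no induced defect. If $X$ has at most $\frac32\nu$ nodes, then it contains a linear space of dimension $m$ and its defect is one.

\begin{example}\label{exSharp}
Let $P=\Ps^{2m-1+c}$ and fix $j\in\{1,\dots,c\}$ with $d_j\geq2$. Take $f_{j+1},\dots,f_c$ general, and for $i\leq j$ take
\[f_i=\sum_{l=1}^{m+j-1}x_lg_{il}\]
with $g_{il}$ general of degree $d_i-1$. Then $X$ contains the smooth $m$-dimensional variety $Z=V(x_1,\dots,x_{m+j-1},f_{j+1},\dots,f_c)$, and $X\setminus Z$ is smooth by Bertini's theorem.

The singular points of $X$ are the points of $Z$ where the matrix $(g_{il})$ has rank less than $j$. By genericity this degeneracy scheme is finite and reduced, and the rank is $j-1$ at each of its points. By the Thom--Porteous formula it consists of
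\[\nu(d_1,\dots,d_j)\,d_{j+1}\cdots d_c\]
points. Near such a point $p$, the variety $X$ is a hypersurface $\sum_{l=1}^mu_lv_l=0$ in a smooth germ of dimension $2m$, where $Z=V(u_1,\dots,u_m)$ and the $v_l$ cut out the degeneracy scheme on $Z$. So the $u_l$ and $v_l$ are coordinates and $p$ is a node. The strict transform of $Z$ meets $E_p$ in a maximal linear subspace, so $X$ has defect.

If $j=c$ then $Y$ is smooth, because the first $c-1$ rows of $(g_{il})$ become dependent only in codimension $m+1$. In that case there is no induced defect.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Part (1) is the case $s=1$ of Theorem~\ref{thmStructure}.

We prove (2) by induction on $c$. If $X\subset Y$ has no induced defect then (1) applies. This covers $c=1$, since then $Y=P$ is smooth. Otherwise $Y_H$ is a nodal complete intersection with defect, of multidegree $(d_1,\dots,d_{c-1})$, in the smooth variety $P\cap H$. As $C(m,c-1)\leq C(m,c)$, the induction hypothesis and \eqref{eqInd} give
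\[\mu(X)\geq d_c\,\mu(Y_H)\geq\min_{1\leq j\leq c-1}\nu(d_1,\dots,d_j)\,d_{j+1}\cdots d_c.\]
Both bounds are attained by Example~\ref{exSharp}.
\end{proof}

\section{Threefolds in a smooth fourfold}\label{secThree}
Let $Y\subset\Ps^N$ be a smooth fourfold and let $X=V(f)\in|\cO_Y(d)|$ be a nodal threefold with defect, where $d\geq2$. We adapt the Hilbert function argument of \cite{KloNod}. In a general fourfold the nodes need not be cut out by forms of degree $d-1$, and Lemma~\ref{lemCurve} takes the place of that property. We start with a well-known residue computation; compare \cite{Dim,Sch}.

\begin{lemma}\label{lemRes}
The nodes of $X$ do not impose independent conditions on $H^0(Y,\omega_Y(2d))$.
\end{lemma}
\begin{proof}
Let $\delta_p$ generate $H_3(K_p)$. By Lemma~\ref{lemDef}(2) and duality, there is a nontrivial relation $\sum a_p\delta_p=0$ in $H_3(X\setminus\Sigma)$. The tubes $t_p$ over the cycles $\delta_p$ satisfy the same relation in $H_4(Y\setminus X)$. Hence
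\[\sum_p a_p\int_{t_p}\frac{\alpha}{f^2}=0\qquad\text{for all }\alpha\in H^0(\omega_Y(2d)).\]
In a small ball around $p$, write $f=x_1^2+\dots+x_4^2$ and $\alpha=g\,dx$. For the complement of $X$ in this ball, $t_p$ generates $H_4$ and $dx/f^2$ generates $H^4$. By homogeneity, $g\,dx/f^2$ is exact if $g(p)=0$. So the integral over $t_p$ is a fixed nonzero multiple of $g(p)$.
\end{proof}

\begin{lemma}\label{lemCurve}
The nodes of $X$ do not lie on a one-dimensional scheme $V\subset\Ps^N$ of degree at most $d-2$ whose ideal sheaf is $(2d-4)$-regular.
\end{lemma}
\begin{proof}
Suppose that they do. By Kodaira vanishing, $\omega_Y$ is $5$-regular as a sheaf on $\Ps^N$. So it has a resolution whose $i$-th term is a sum of copies of $\cO(-5-i)$. Tensor this resolution with $I_V(2d)$. The resulting complex resolves $I_V\cdot\omega_Y(2d)$ away from the one-dimensional set $V$. Since $H^{1+i}(I_V(2d-5-i))=0$ for all $i\geq0$, a diagram chase gives $H^1(I_V\cdot\omega_Y(2d))=0$. Thus
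\begin{equation}\label{eqSurj}
H^0(\omega_Y(2d))\to H^0(\omega_Y(2d)|_{V\cap Y})
\end{equation}
is surjective.

A general hyperplane section of $V$ has length at most $d-2$, so it imposes independent conditions on forms of degree at least $d-3$. Hence $H^1(\cO_V(l))\to H^1(\cO_V(l+1))$ is injective for $l\geq d-4$. It follows that $H^1(\cO_V(d-4))=0$.

For linear forms $x_0,\dots,x_3$ consider the Jacobian determinant
\[\theta=x_0^{d+4}\;\mathrm d\Big(\frac{f}{x_0^d}\Big)\wedge \mathrm d\Big(\frac{x_1}{x_0}\Big)\wedge \mathrm d\Big(\frac{x_2}{x_0}\Big)\wedge \mathrm d\Big(\frac{x_3}{x_0}\Big).\]
This is a regular section of $\omega_Y(d+4)$ and it vanishes on $\Sigma$. At any other point of $Y$ the $1$-jet of $f$ is nonzero, so $\theta$ is nonzero there for general $x_i$. We may thus assume that $\theta$ has only finitely many zeros on $V\cap Y$.

Let $\cJ$ be the ideal sheaf of $\Sigma$ in $V\cap Y$. Multiplication by $\theta$ gives a map $\cO_V(d-4)\to\cJ\otimes\omega_Y(2d)$ whose cokernel has finite support. Hence $H^1(\cJ\otimes\omega_Y(2d))=0$. Together with the surjectivity of \eqref{eqSurj}, this contradicts Lemma~\ref{lemRes}.
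\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Put $a=0$ if $Y$ is a linear space and $a=1$ otherwise. Then $\omega_Y(5-a)$ is globally generated. This is clear for $a=0$. For $a=1$, take a smooth curve section $C$ of $Y$ through a given point. The map $H^0(\omega_Y(4))\to H^0(\omega_C(1))$ is surjective by Kodaira vanishing, and $\omega_C(1)$ is globally generated because $\deg C\geq2$.

Let $t=2d-4+a$, and let $b_k$ be the first differences of the Hilbert function of $\Sigma$. Some section of $\omega_Y(5-a)$ vanishes at no node. So Lemma~\ref{lemRes} implies that $\Sigma$ does not impose independent conditions on forms of degree $t-1$. Hence $b_t>0$.

Suppose that
\[\mu<(d-1)(d-1+a)=\sum_{k=0}^t\min(k+1,\,d-1,\,t+1-k).\]
Since $\mu=\sum b_k$, there is an index $k_0\leq t$ with
\[b_{k_0}\leq\min(k_0,\,d-2,\,t-k_0).\]
By Theorem~\ref{thmBGM}(1) the sequence $b_k$ is nonincreasing for $k\geq k_0$. It cannot decrease strictly at every step from $k_0$ to $t$, because $b_t>0$. Hence there is a $k\leq t-1\leq2d-4$ with
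\[1\leq b_k=b_{k+1}\leq\min(k,\,d-2).\]
By Theorem~\ref{thmBGM}(2), the nodes lie on a one-dimensional scheme of degree at most $d-2$ whose ideal is $k$-regular. This contradicts Lemma~\ref{lemCurve}.
\end{proof}

\end{document}
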